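\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\hat\varepsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Second-order tails of Liouville crossing lengths]{Crossing lengths for star-scale invariant fields: \\ second-order tails and quantiles up to constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

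\begin{abstract}
We expand to second order both tails of the left-right length of a rectangle for the metric $e^{\gamma\phi_{0,n}}ds^2$, where $\phi_{0,n}$ approximates a $\star$-scale invariant Gaussian field. The expansion holds for all $\gamma>0$, uniformly in $n$, and for the Liouville quantum gravity metric. At logarithmic distance $s$ from the median, the lognormal term is followed by a term in $s\log s$ which is governed by the distance exponent. The cutoff contributes at the exact order $s^2n2^{-n}$, and the remainder is $O(s)$. This determines the extreme quantiles up to a constant factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The exponential of a log-correlated Gaussian field can be given a meaning as a measure, Kahane's Gaussian multiplicative chaos \cite{Ka}, and, in the plane, as a metric. Much is known about the law of the measure, including small deviation bounds \cite{Ni,TW} and exact formulas on an interval \cite{RZ}. Distances are infima over paths, and their laws are less accessible. This article is about the most basic of them, the left-right length of a rectangle.

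\smallskip

Dub\'edat and Falconet \cite{DF} considered a $\star$-scale invariant field cut off at scale $2^{-n}$, denoted by $\phi_{0,n}$, and the left-right length $L^{(n)}_{a,b}$ of $[0,a]\times[0,b]$ for $e^{\gamma\phi_{0,n}}ds^2$. Let $\mu_n$ be the median of $L^{(n)}_{1,1}$. For $\gamma$ below a threshold $\gamma_c>0$, they proved that, for large $s$,
\begin{equation}\label{eq:old}
\Pro\big(L^{(n)}_{a,b}\le\mu_ne^{-s}\big)\le Ce^{-cs^2},\qquad
\Pro\big(L^{(n)}_{a,b}\ge\mu_ne^{s}\big)\le Ce^{-cs^2/\log s},
\end{equation}
with lower bounds $ce^{-Cs^2}$ for the square. They deduced the tightness of the metrics for small $\gamma$.

\smallskip

The construction of the metric has since been completed. Write $\xi=\gamma/2$, so that the length element is $e^{\xi\phi_{0,n}}ds$ (thus $\gamma$ is not the usual coupling constant). For the heat kernel regularization, tightness is due to Ding, Dub\'edat, Dunlap and Falconet \cite{DDDF} in the subcritical phase, and to Ding and Gwynne \cite{DG1} for all $\xi$. Gwynne and Miller \cite{GM} and Ding and Gwynne \cite{DG2} proved convergence to a unique limit, the Liouville quantum gravity (LQG) metric. Its scaling involves an exponent $Q=Q(\xi)>0$. Ding, Gwynne and Zhuang \cite{DGZ} obtained subcritical tightness for compactly supported kernels in every dimension. As for the tails, the estimates in \cite{DDDF} have the same form as \eqref{eq:old}, and we know of no sharper published ones.

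\smallskip

We prove that for every $\gamma>0$, uniformly in $n$ and in $2\le s\le 2^n/(n+1)$,
\begin{align*}
\log\Pro\big(L^{(n)}_{a,b}\ge\mu_ne^{s}\big)&=-\frac{(s+\xi Q\log s)^2}{2\xi^2\sigma_b^2}+O(s),\\
\log\Pro\big(L^{(n)}_{a,b}\le\mu_ne^{-s}\big)&=-\frac{(s+(1-\xi Q)\log s)^2}{2\xi^2\sigma_a^2}+O(s).
\end{align*}
Here $\sigma_d^2$ is the minimal energy of a segment of length $d$ for the covariance kernel. For the LQG metric the same holds for all $s\ge2$. For finite $n$ the range of $s$ is optimal, and we find the order of the correction beyond it. Multiplying $\mu_n$ by a constant changes these logarithms by an amount of order $s$. The expansions therefore contain all the terms that do not depend on such a constant.

\smallskip

The leading terms are those suggested by Gaussian large deviations. For continuous fields, the capacity of curves appears in this way in the work of Adler, Moldavskaya and Samorodnitsky \cite{AMS}. The logarithmic terms come from the fractal structure of the metric, and can be understood as follows. To make the length large, the field rises along a vertical wall. To make it small, the field drops along a horizontal corridor. Widening either of them by $\delta$ costs about $s^2\delta$, while keeping the field flat down to scale $\delta$ costs about $1/\delta$. The width is thus $1/s$. A box of this size has length $s^{-\xi Q}$. A path crosses one box of the wall, but about $s$ boxes of the corridor.

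\smallskip

Our upper bounds dominate the moments of order $\pm N$ by the partition function of a logarithmic gas, with one particle on each of $N$ parallel lines. The term $N\log N$ and the smearing of point charges are familiar from log-gases, see \cite{SS}. Our lower bounds shift the field by an equilibrium potential, as in entropic repulsion \cite{BDZ}, after flattening it on a neighborhood of the segment which narrows at the endpoints.

\smallskip

Section 2 sets up the notation and Section 3 states the results. Section 4 provides the a priori control of lengths that we need for all $\gamma$. Section 5 contains the potential theory. The upper and lower bounds are proved in Sections 6 and 7. Standard Gaussian estimates are collected in the appendix.

\section{Definitions}

\subsection{The field and its scales}

As in \cite{DF}, $k$ is a smooth, nonnegative, radial function on $\R^2$ with $\int k^2=1$, supported in $B(0,r_0)$ for a small $r_0\le 1/100$. Let $W$ be a white noise on $\R^2\times(0,\infty)$. For a Borel set $\Omega$ put
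$$
\Phi_\Omega(x):=\int_\Omega k\Big(\frac{x-y}{t}\Big)t^{-3/2}\,W(dy,dt),\qquad \Phi_{u,v}:=\Phi_{\R^2\times(u,v)},
$$
so that $\Phi_{u,v}=0$ if $u\ge v$. Throughout, $n\in\N\cup\{\infty\}$ and
$$
\eps:=2^{-n-1},\qquad \heps:=\eps\log(1/\eps),
$$
with $\eps=\heps=0$ when $n=\infty$. The field of \cite{DF} is $\phi_{0,n}=\Phi_{\eps,1}$.

The function $\kappa:=k*k$ is radial and $0\le\kappa\le\kappa(0)=1$. The covariance kernel of $\Phi_{u,v}$ is $\int_u^v\kappa(x/t)\,dt/t$. For $\Phi_{0,1}$ it equals
\begin{equation}\label{eq:K}
K(x)=\int_{|x|}^\infty\kappa(u)\frac{du}{u}=-\log|x|+F(x),\qquad F(x)=F(0)+\int_0^1(1-\kappa(ux))\frac{du}{u}.
\end{equation}
Thus $K$ is nonnegative and radially nonincreasing, and $F$ is smooth.

\subsection{Lengths and the LQG metric}\label{sec:lqg}

Set $\xi:=\gamma/2$. By \cite[Definition 1.7, Theorem 1.8, Proposition 1.9]{DG2}, for each $\xi>0$ one can associate a length metric $D_h$, with values in $[0,\infty]$, to every whole-plane Gaussian free field (GFF) plus a random continuous function $h$. We use the following properties.
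\begin{enumerate}
\item (Locality.) The lengths of paths in a deterministic open set are determined by the restriction of $h$ to this set.
\item (Weyl scaling.) Adding a continuous function $f$ to $h$ multiplies the length element by $e^{\xi f}$.
\item (Covariance.) $D_h(rx+z,ry+z)=r^{\xi Q}D_{h(r\cdot+z)}(x,y)$, where $Q=Q(\xi)>0$. The metric is also covariant under rotations.
\item (\cite[Proposition 1.8]{Pf}.) Let $h$ be the GFF with zero average on the unit circle. Take two disjoint connected compact sets, not reduced to points, in a connected open set. Then their internal distance in this open set has finite moments of all positive and negative orders.
\end{enumerate}
These apply to $\Phi_{0,v}$ for $v\le1$. Indeed, add to $\Phi_{0,1}$ the smooth Gaussian field
$$
\int_{\R^2\times(1,\infty)}\Big(k\Big(\frac{x-y}{t}\Big)-k\Big(\frac yt\Big)\Big)t^{-3/2}\,W(dy,dt).
$$
By \eqref{eq:K}, the sum has covariance $-\log|x-x'|$ on test functions of mean zero, so it is a whole-plane GFF. This observation is also in \cite[Appendix B]{AFS}.

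For finite $n$, $L^{(n)}_{a,b}$ is the infimum of $\int_\pi e^{\xi\phi_{0,n}}ds$ over the paths $\pi$ in $[0,a]\times[0,b]$ which join the vertical sides. For $n=\infty$ we use the $D_{\phi_{0,\infty}}$-length instead. We write $\mu_n$ for a median of $L_{1,1}^{(n)}$, and $l_{a,b}^{(n)}(p)$, $\bar l_{a,b}^{(n)}(p)$ for the quantiles of $L_{a,b}^{(n)}$ of orders $p$ and $1-p$.

Set $\chi:=\xi Q$. In the proofs we use the normalized lengths
$$
\len_{\eps,v}(\pi):=\eps^{\chi-1}\int_\pi e^{\xi\Phi_{\eps,v}}ds\quad(\eps>0),\qquad \len_{0,v}(\pi):=D_{\Phi_{0,v}}\text{-length of }\pi .
$$
Jointly in $\pi$, they satisfy
\begin{equation}\label{eq:scaling}
\len_{\eps,v}(z+v\pi)\overset{(d)}{=}v^\chi\len_{\eps/v,1}(\pi).
\end{equation}
Let $\LL^{(n)}_{a,b}$ be the left-right length for $\len_{\eps,1}$. By (ii) and (iv), $\LL^{(\infty)}_{a,b}$ has finite moments of all positive and negative orders.

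\subsection{Energy of a segment}

We write $\En(\nu,\nu'):=\iint K(x-x')\nu(dx)\nu'(dx')$ and $\En(\nu):=\En(\nu,\nu)$. For $d>0$, define
$$
\sigma_d^2:=\min\{\En(\nu):\nu\text{ is a probability measure on }[0,d]\}\in(0,\infty).
$$
The minimum is attained by lower semicontinuity. The dilation argument in the proof of Lemma \ref{lem:eq} shows that $\sigma_d$ is strictly decreasing in $d$.

\subsection{Frames}

Let $S(z,r):=z+[-r,r]^2$. Consider the rectangle $z+r([-7,7]\times[4,5])$ and its three images under quarter turns about $z$. A \emph{frame} at $(z,r)$ consists of four paths which cross these rectangles in the long direction. Its length is the sum of their lengths. Given a length functional, we set
\begin{align*}
X^+(z,r)&:=\text{infimum of the lengths of frames at }(z,r),\\
X^-(z,r)&:=\text{infimum of the lengths of paths from }S(z,2r)\text{ to }\partial S(z,7r).
\end{align*}
The default functional is $\len_{\eps,1}$. Both quantities involve only the closed annulus between $S(z,2r)$ and $\partial S(z,7r)$.

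A frame is connected. If $r'/r\in[0.9,1.1]$ and $z'-z$ equals $(r,0)$ or $(0,r)$, then frames at $(z,r)$ and $(z',r')$ intersect. If finitely many paths have a connected union, any two points of the union are joined in it by a path whose length is at most the sum of their lengths.

\subsection{Notation}

We fix $0<A<B$. The lengths $a,b,d$ always belong to $[A,B]$. The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may change at each occurrence. They depend only on $\gamma,k,A,B$ and on the normalization of $D$. In particular they do not depend on $n$.

\section{Statement of main results}

Our main result sharpens \cite[Theorem 3.2]{DF} and removes its assumption on $\gamma$.

\begin{Th}\label{th:main}
Let $\gamma>0$. For $a,b\in[A,B]$, $n\in\N\cup\{\infty\}$ and $s\ge2$, define $R^+$ and $R^-$ by
\begin{align*}
\log\Pro\big(L^{(n)}_{a,b}\ge\mu_ne^{s}\big)&=-\frac{(s+\xi Q\log s)^2}{2\xi^2\sigma_b^2}-R^+,\\
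\log\Pro\big(L^{(n)}_{a,b}\le\mu_ne^{-s}\big)&=-\frac{(s+(1-\xi Q)\log s)^2}{2\xi^2\sigma_a^2}-R^-.
\end{align*}
There are $c,C>0$ such that, for all these $a,b,n,s$,
$$
c\,\heps s^2-Cs\le R^\pm\le C\heps s^2+Cs .
$$
\end{Th}

Since $Q>0$, the right tail is at most $Ce^{-s^2/(2\xi^2\sigma_b^2)}$ for all $n$ and $s$. Since $\heps\asymp(n+1)2^{-n}$, the remainders are $O(s)$ exactly when $s=O(2^n/(n+1))$. In this range we can invert the expansions.

\begin{Cor}\label{cor:quant}
Let $\gamma>0$ and $p=e^{-t^2/2}$. Uniformly in $a,b\in[A,B]$, in $n$ and in $2\le t\le 2^n/(n+1)$ (all $t\ge2$ if $n=\infty$),
$$
\bar l^{(n)}_{a,b}(p)\asymp\mu_n\,t^{-\xi Q}e^{\xi\sigma_bt},\qquad
l^{(n)}_{a,b}(p)\asymp\mu_n\,t^{1-\xi Q}e^{-\xi\sigma_at}.
$$
\end{Cor}

In the same range, this gives a sharp form of the Russo--Seymour--Welsh estimates of \cite[Theorem 3.1]{DF}, with no change in the level $p$:
$$
\frac{l^{(n)}_{a',b'}(p)}{l^{(n)}_{a,b}(p)}\asymp e^{\xi(\sigma_a-\sigma_{a'})\sqrt{2|\log p|}},\qquad
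\frac{\bar l^{(n)}_{a',b'}(p)}{\bar l^{(n)}_{a,b}(p)}\asymp e^{\xi(\sigma_{b'}-\sigma_b)\sqrt{2|\log p|}}.
$$
We do not prove that $R^\pm/s$ converges when $n=\infty$. This would turn the corollary into an asymptotic equivalence, and we leave it open.

The proof needs the following a priori input.

\begin{Prop}\label{prop:median}
For every $\gamma>0$, the sequence $(\log\LL^{(n)}_{1,1})_{n\ge0}$ is tight. Hence $\mu_n\asymp2^{-n(1-\xi Q)}$ for finite $n$.
\end{Prop}

In \cite{DF}, $\gamma_c$ is the infimum of the $\gamma$ for which $\log(L^{(n)}_{1,1}/\mu_n)$ is not tight, so $\gamma_c=\infty$. For the heat kernel, tightness around the median is in \cite{DDDF,DG1}, and \cite[Theorem 1.11]{DG3} estimates the median up to polylogarithmic factors. We include a proof because we need a compactly supported kernel and cannot afford these factors.

\section{Comparison with the LQG metric: proof of Proposition \ref{prop:median}}

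As in \cite{DG3}, we compare the two metrics by means of annuli in which the length around is controlled by the length across. We insert this into a renormalization scheme with isolated defects and summable losses, of the kind used for chemical distances in correlated percolation \cite{DRS}. In this section, distances and diameters in the plane refer to the supremum norm.

\begin{proof}[Proof of Proposition \ref{prop:median}]
Let $n$ be finite. Put $\Delta_j:=(j+j_0)^2$, $\rho_0:=\eps$ and $\rho_{j+1}:=2^{\Delta_j}\rho_j$, and consider only the levels with $\rho_j\le1$. A \emph{$j$-site} is a point of $\rho_j\Z^2$. Let
$$
\mathcal R_j:=\{16^i\rho_j:i\in\N,\ 3\le i\le\Delta_j/8\}.
$$
We will choose large constants $\Theta$, $j_0$ and $\Theta_0$, in this order. In particular $|\mathcal R_j|\ge\Delta_j/10$.

\medskip
\textbf{Step 1.} Good sites. A $0$-site $z$ is \emph{good} if $X^+(z,\eps)\le\Theta_0\eps^\chi$ and $X^-(z,\eps)\ge\eps^\chi/\Theta_0$ for $\len_{0,\eps}$. A $(j+1)$-site $z$ is \emph{good} if the following three conditions hold.
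\begin{itemize}
\item[(a)] The bad $j$-sites of $S(z,9\rho_{j+1})$ are at mutual distances at most $30\rho_j$.
\item[(b)] $|\nabla\Phi_{\rho_j,\rho_{j+1}}|\le\Delta_j/(2\rho_j)$ on $S(z,10\rho_{j+1})$.
\item[(c)] For every $j$-site $w\in S(z,9\rho_{j+1})$, at least half of the $r\in\mathcal R_j$ satisfy $X^+(w,r)\le\Theta X^-(w,r)$ for $\len_{0,\rho_{j+1}}$.
\end{itemize}
By induction, the state of a $j$-site $z$ depends only on the noise in $S(z,11\rho_j)\times(0,\rho_j)$. We claim that the probability $p_j$ that a $j$-site is bad is at most $2^{-5\Delta_j}$.

Fix $w$ in (c). The ratio $X^+(w,r)/X^-(w,r)$ is at most $T_re^{\xi O_r}$. Here $T_r$ is the same ratio for $\len_{0,r}$, and $O_r$ is the oscillation of $\Phi_{r,\rho_{j+1}}$ on $S(w,7r)$. The $T_r$, $r\in\mathcal R_j$, depend on disjoint parts of the noise. They are finite, with a law that depends on neither $r$ nor $n$. So, for a large $C$, the probability that a quarter of them exceed $C$ is at most
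$$
2^{|\mathcal R_j|}\Pro(T_r>C)^{|\mathcal R_j|/4}\le2^{-9\Delta_j}.
$$
For $u=2^m\rho_j$ with $0\le m<\Delta_j$, let $G_u:=u\sup_{S(w,7u)}|\nabla\Phi_{u,2u}|$. These variables are i.i.d.\ with Gaussian tails. Since $O_r\le20\sum_{u\ge r}(r/u)G_u$, we have $\sum_rO_r\le40\sum_uG_u$. By Chernoff's bound this is at most $C\Delta_j$, except with probability $2^{-9\Delta_j}$. In that case fewer than a quarter of the $O_r$ exceed a larger constant. This fixes $\Theta$.

We estimate (a) by independence and (b) by Lemma \ref{lem:gauss}. Union bounds give
$$
p_{j+1}\le C2^{4\Delta_j}p_j^2+C4^{\Delta_j}e^{-c\Delta_j^2}+C4^{\Delta_j}2^{-9\Delta_j}.
$$
For large $j_0$, the bound $p_j\le2^{-5\Delta_j}$ therefore propagates from $j$ to $j+1$. It holds for $j=0$ if $\Theta_0$ is large.

\medskip
\textbf{Step 2.} The inductive statement. Call a $j$-site $z$ \emph{tame} if it is good and $|\nabla\Phi_{\rho_j,1}|\le\Delta_j/\rho_j$ on $S(z,10\rho_j)$. Call a path \emph{$j$-tame} if its diameter is at least $20\rho_j$ and all $j$-sites within distance $\rho_j$ of it are tame. A \emph{$j$-shadow} of $\pi$ is a path in the $10\rho_j$-neighborhood of $\pi$ whose endpoints are within $10\rho_j$ of the respective endpoints of $\pi$. We prove the following, with constants $M_j$ bounded uniformly in $j$ and $n$.

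\smallskip
$(H_j)$ \emph{Let $(\ell,\ell')$ be the pair $(\len_{0,1},\len_{\eps,1})$, in either order. Every $j$-tame path $\pi$ has a $j$-shadow $\pi'$ with $\ell'(\pi')\le M_j\ell(\pi)$.}
\smallskip

For $j=0$, consider the $0$-sites within distance $\eps$ of $\pi$. They form a nearest-neighbor connected set. At each of them, $X^+(z,\eps)\le C\eps^\chi e^{\xi\Phi_{\eps,1}(z)}$ and $X^-(z,\eps)\ge c\eps^\chi e^{\xi\Phi_{\eps,1}(z)}$ for both functionals. The path $\pi$ crosses all the corresponding annuli, and these have bounded overlap. So frames at these sites which are nearly optimal for $\ell'$ have total $\ell'$-length at most $C\ell(\pi)$. Their union is connected and contains a $0$-shadow. This proves $(H_0)$.

\medskip
\textbf{Step 3.} Surrounding the defects. Assume $(H_j)$ and let $\pi$ be $(j+1)$-tame. By (b), the good $j$-sites within distance $8\rho_{j+1}$ of $\pi$ are tame. Among the bad $j$-sites within distance $\rho_j$ of $\pi$, take a maximal family $(w_i)$ with mutual distances larger than $30\rho_j$. By (a), all bad $j$-sites of $S(w_i,8\rho_{j+1})$ lie in $S(w_i,30\rho_j)$. In particular the $w_i$ are more than $8\rho_{j+1}$ apart.

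For $r\in\mathcal R_j$, let $\pi_{i,r}$ be a subpath of $\pi$ crossing the annulus between $\partial S(w_i,r)$ and $\partial S(w_i,8r)$. These subpaths are disjoint. So we can choose radii $r_i$ which satisfy the inequality in (c) at $w_i$, with
$$
\sum_i\ell(\pi_{i,r_i})\le20\Delta_j^{-1}\ell(\pi).
$$
The oscillation of $\Phi_{\rho_{j+1},1}$ on $S(w_i,7r_i)$ is at most $C\Delta_{j+1}2^{-\Delta_j/2}$. Hence $X^+(w_i,r_i)\le2\Theta X^-(w_i,r_i)$ for $\len_{0,1}$. Moreover, every path of diameter at least $r_i$ in the chosen annulus is $j$-tame.

We now find four paths, of total $\ell'$-length at most $3\Theta M_j\ell(\pi_{i,r_i})$, whose union $\Gamma_i\subset S(w_i,8r_i)$ is connected and separates $S(w_i,2r_i)$ from infinity.
\begin{itemize}
\item If $\ell'=\len_{0,1}$, a shadow of $\pi_{i,r_i}$ shows that $X^-(w_i,r_i)\le M_j\ell(\pi_{i,r_i})$ for $\ell'$. We take a nearly optimal frame.
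\item If $\ell=\len_{0,1}$, there is a frame of $\ell$-length at most $3\Theta\ell(\pi_{i,r_i})$. We take shadows of its four paths. They cross $w_i+r_i([-6,6]\times[3,6])$ and its quarter turns in the long direction.
\end{itemize}

\medskip
\textbf{Step 4.} Gluing. If there is no $w_i$, then $\pi$ is $j$-tame and we apply $(H_j)$. Otherwise, follow $\pi$ until it first meets a square $S(w_i,40\rho_j)$, jump to its last visit to that square, and repeat. This cuts $\pi$ into pieces. Discard the first piece if $\pi$ starts in $S(w_i,\rho_{j+1})$, where $w_i$ is the center of the square at which this piece ends. Treat the last piece symmetrically.

The remaining pieces are $j$-tame. If one of them is attached to $S(w_i,40\rho_j)$, its other endpoint is outside $S(w_i,\rho_{j+1})$, so its shadow meets $\Gamma_i$. These shadows and the $\Gamma_i$ of the squares used in the cutting thus have a connected union. It contains a $(j+1)$-shadow of $\pi$. This proves $(H_{j+1})$ with
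$$
M_{j+1}=M_j(1+60\Theta/\Delta_j).
$$
Since $\sum_j1/\Delta_j<\infty$, the $M_j$ are bounded.

\medskip
\textbf{Step 5.} Conclusion. Let $J$ be the last level with $\rho_J\le1/100$. Then $J\to\infty$ with $n$, and $[-3,3]^2$ contains at most $C4^{\Delta_J}$ sites of level $J$. By Step 1 and Lemma \ref{lem:gauss}, they are all tame with probability tending to one. On this event, $(H_J)$ shows that $\LL^{(n)}_{1,1}$ is at most $C$ times the left-right $\len_{0,1}$-length of $[-1,2]\times[1/3,2/3]$, and at least $c$ times that of $[1/3,2/3]\times[-1,2]$. These two variables are positive, finite and do not depend on $n$.
\end{proof}

Consequently $\LL^{(n)}_{a,b}$ and $L^{(n)}_{a,b}/\mu_n$ differ by a deterministic factor of order one. A bounded shift of $s$ does not affect Theorem \ref{th:main}, so it suffices to prove it for $\LL^{(n)}_{a,b}$.

For $r\le1$, let $\lambda(r):=r(r\vee\eps)^{\chi-1}$. Let $Y^\pm(z,r)$ be $X^\pm(z,r)/\lambda(r)$, computed with $\len_{\eps,r}$. These variables depend only on the noise in $S(z,8r)\times(0,r)$.

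\begin{Lemma}\label{lem:local}
Uniformly in $n$, $z$ and $r\le1$, we have $\E\,Y^+(z,r)+\E\,(Y^-(z,r)^{-1})\le C$.
\end{Lemma}

\begin{proof}
If $r\le\eps$, the variables are constants. Otherwise take a power of two $v\in[r,2r)$. Note that $X^+$ is a sum of four crossing lengths of rectangles, and that $X^-$ is at least the minimum of four such lengths. By \eqref{eq:scaling}, for $\len_{\eps,v}$ each of them is distributed as $v^\chi\LL^{(n')}_{a',b'}$, with $a',b'\asymp1$. The variables $\LL^{(n')}_{a',b'}$ have bounded moments of orders $\pm2$. For finite $n'$ this follows from Proposition \ref{prop:median} and \eqref{eq:old}, which is uniform over compact ranges of side lengths \cite[Theorem 3.2]{DF}. For $n'=\infty$, see Subsection \ref{sec:lqg}. We remove the factor $e^{\xi\Phi_{r,v}}$ by Lemma \ref{lem:gauss} and the Cauchy--Schwarz inequality.
\end{proof}

We also record that, for $N\ge1$,
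\begin{equation}\label{eq:lambda}
|\log(N^\chi\lambda(r))|\le C|\log(Nr)|+C\log(1+N\eps).
\end{equation}

\section{The equilibrium measure of a segment}

Fix $d$, write $\sigma=\sigma_d$, let $\nu$ be a minimizer, and set $U:=K*\nu$. In this section we parametrize $[0,d]$ by $x(\theta)=\frac d2(1-\cos\theta)$ with $\theta\in[0,\pi]$. We view $\nu$ as a measure in $\theta$, and $U$ as an even $2\pi$-periodic function. Let
$$
G(\theta):=-\log|1-e^{i\theta}|=\sum_{m\ge1}\frac{\cos m\theta}{m}.
$$
By \eqref{eq:K}, there is a smooth periodic function $V$ such that
\begin{equation}\label{eq:theta}
K(x(\theta)-x(\theta'))=G(\theta-\theta')+G(\theta+\theta')+V(\theta,\theta').
\end{equation}

Let $\tau=h\,d\theta$ be a signed measure of mass zero with bounded density, and let $P(\theta):=\tau([0,\theta])$. Then
\begin{equation}\label{eq:interp}
\En(\tau)\le C\|h\|_{L^2}\|P\|_{L^2}.
\end{equation}
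Indeed, put $a_m:=\int\cos m\theta\,d\tau=m\int P\sin m\theta\,d\theta$. The terms involving $G$ contribute $2\sum a_m^2/m$, which is bounded by the Cauchy--Schwarz and Bessel inequalities. For the term involving $V$, integrate by parts once.

\subsection{Regularity}

We do not assume that $\nu$ has full support.

\begin{Lemma}\label{lem:eq}
The following hold.
\begin{enumerate}
\item $\nu(d\theta)\le C\,d\theta$, and $U(\theta)\ge\sigma^2$ for all $\theta$.
\item If $\theta_0\in\operatorname{supp}\nu$ and $\delta\le1/2$, then $\int_{\theta_0-\delta}^{\theta_0+\delta}(U-\sigma^2)\,d\theta\le C\delta^2$.
\item $\nu([0,\delta])\ge c\delta$ for $\delta\le\pi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We start with Frostman's argument, see \cite{ST}. By minimality, $\int Ud\nu'\ge\sigma^2$ for every probability measure $\nu'$ of finite energy on the segment. Hence $U\ge\sigma^2$ Lebesgue-a.e.\ and $\nu$-a.e. As $\int Ud\nu=\sigma^2$, lower semicontinuity gives $U\le\sigma^2$ on the support of $\nu$.

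Let $\mathcal P$ be the Poisson kernel of the unit disk at radius $1-\delta$, where $\delta\le1/2$. Then
$$
(G-\mathcal P*G)(\theta)=\frac12\log\Big(1-\delta+\frac{\delta^2}{|1-e^{i\theta}|^2}\Big)\ge-\delta+\frac{\log2}{2}\,1_{|\theta|\le\delta}.
$$
Convolution with $\mathcal P$ changes the smooth part of $U$ by $O(\delta)$. For $\theta_0$ in the support we therefore get
$$
0\le\mathcal P*(U-\sigma^2)(\theta_0)\le\mathcal P*U(\theta_0)-U(\theta_0)\le C\delta-c\,\nu([\theta_0-\delta,\theta_0+\delta]).
$$
It follows that $\nu$ has a bounded density. Then $U$ is continuous, and (i) holds. Since $\mathcal P\ge c/\delta$ on $[-\delta,\delta]$, the same inequality gives (ii).

For (iii) we may assume $\delta\le1/4$. Let $m:=\nu([0,\delta])$. Spread this mass uniformly on $[\delta,2\delta]$, and call the new measure $\nu+\tau$. By (i), (ii) and \eqref{eq:interp},
$$
\En(\nu+\tau)=\sigma^2+2\int(U-\sigma^2)d\tau+\En(\tau)\le\sigma^2+Cm\delta.
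$$
On the other hand, $\nu+\tau$ is carried by a segment of length $d/\beta$, where $\beta:=\cos^{-2}(\delta/2)$. Dilate it by $\beta$. No interaction increases, and $K(x)-K(\beta x)\ge\frac12\log\beta$ for $|x|\le c$. Two independent points with the same law on $[0,d]$ are within distance $c$ with probability bounded below. Thus $\En(\nu+\tau)\ge\sigma^2+c\delta^2$, and $m\ge c\delta$.
\end{proof}

\subsection{Discretization}

\begin{Lemma}\label{lem:points}
For every integer $N\ge2$, there are points $x_1<\dots<x_N$ and radii $\delta_i\le1/N$ such that the intervals $[x_i-20\delta_i,x_i+20\delta_i]$ are disjoint subsets of $(0,d)$ and
\begin{equation}\label{eq:radii}
\sum_i|\log(N\delta_i)|\le CN.
\end{equation}
Moreover, whenever $|x_i'-x_i|\le7\delta_i$ for all $i$, and $0<u\le1/2$,
\begin{gather}
\sum_{i\ne j}K(x_i'-x_j')\le\sigma^2N^2-N\log N+CN,\label{eq:energy}\\
\#\{(i,j):i\ne j,\ |x_i'-x_j'|\le u\}\ge cN^2u\log(1/u)-CN.\label{eq:pairs}
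\end{gather}
\end{Lemma}

\begin{proof}
\textbf{Step 1.} The points. Let $\theta_i$ be the smallest solution of $\nu([0,\theta_i])=(i-\frac12)/N$. It belongs to the support of $\nu$. By Lemma \ref{lem:eq}, we have $\theta_i\le Ci/N$, and the points $0,\theta_1,\dots,\theta_N,\pi$ are at least $8\eta/N$ apart for some small constant $\eta$.

Set $x_i:=x(\theta_i)$ and $\delta_i:=c\sin(\theta_i)/N$. For small $c$, the image of $[\theta_i-\eta/N,\theta_i+\eta/N]$ contains $[x_i-20\delta_i,x_i+20\delta_i]$. This gives the disjointness. Since $\sin\theta_i\ge c\min(i,N+1-i)/N$, we also get \eqref{eq:radii}.

\medskip
\textbf{Step 2.} The energy. Write $x_i'=x(\theta_i')$. Let $\omega_i$ be the uniform probability measure on $[\theta_i'-\eta/N,\theta_i'+\eta/N]$, and let $\omega:=\sum_i\omega_i$. The measure $\omega-N\nu$ has density $O(N)$, and its primitive is bounded by $2$. By \eqref{eq:interp} and Lemma \ref{lem:eq},
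$$
\En(\omega)=\sigma^2N^2+2N\int(U-\sigma^2)d\omega+\En(\omega-N\nu)\le\sigma^2N^2+CN.
$$
By \eqref{eq:theta}, $\En(\omega_i)\ge\log N-C$. The function $G$ is convex on $(0,2\pi)$, so Jensen's inequality gives $\En(\omega_i,\omega_j)\ge K(x_i'-x_j')-C/N$ for $i\ne j$. Summing proves \eqref{eq:energy}.

\medskip
\textbf{Step 3.} Close pairs. If $N\sqrt u<1$, then $N^2u\log(1/u)\le N$ and there is nothing to prove. Otherwise, let $n_l$ be the number of $x_i'$ in $[(l-1)u,lu)$, for $1\le l\le C/u$. Since $x_i'\le Ci^2/N^2$,
$$
\Big(C\log\frac1u\sum_ln_l^2\Big)^{1/2}\ge\sum_l\frac{n_l}{\sqrt l}\ge c\sum_{i=1}^N\frac{N\sqrt u}{N\sqrt u+i}\ge cN\sqrt u\log\frac1u .
$$
The left-hand side of \eqref{eq:pairs} is at least $\sum_ln_l^2-N$, which concludes.
\end{proof}

\section{High moments: proof of the upper bounds in Theorem \ref{th:main}}

One estimate serves for both tails. Take the points of Lemma \ref{lem:points}, and let $\Lambda_i:=\delta_i\Z\cap[-1,B+1]$.

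\begin{Prop}\label{prop:gas}
For either choice of sign and every integer $N\ge2$,
$$
\log\E\prod_{i=1}^N\sum_{y\in\Lambda_i}X^\pm\big((x_i,y),\delta_i\big)^{\pm1}\le\frac{\xi^2\sigma_d^2}{2}N^2\mp\chi N\log N+CN-c\heps N^2.
$$
The same holds with the two coordinates exchanged.
\end{Prop}

\begin{proof}
We expand the product and bound each term by a Gaussian exponential moment. We then show that the loss of variance caused by misaligned particles pays for the sum over their positions.

\medskip
\textbf{Step 1.} Decoupling. Fix $y_i\in\Lambda_i$ for each $i$. Write $z_i:=(x_i,y_i)$, $S_i:=S(z_i,7\delta_i)$ and $\Psi_i:=\Phi_{\delta_i\vee\eps,1}$. By Weyl scaling,
$$
X^\pm(z_i,\delta_i)^{\pm1}\le\lambda(\delta_i)^{\pm1}\,Y^\pm(z_i,\delta_i)^{\pm1}\exp\Big(\xi\sup_{S_i}(\pm\Psi_i)\Big).
$$
The regions $S(z_i,8\delta_i)\times(0,\delta_i)$ are disjoint. The restriction of $\Psi_j$ to $S_j$ uses only points $(y,t)$ with $t>\delta_j$ and $y$ within $r_0t$ of $S_j$. None of these lies in one of the regions, because $|x_i-x_j|\ge20(\delta_i+\delta_j)$ for $i\ne j$. So the variables $Y^\pm(z_i,\delta_i)$, $1\le i\le N$, are independent, and independent of these restrictions.

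By Lemma \ref{lem:gauss}, $\E\sup_{S_i}(\pm\Psi_i)\le C$. Lemma \ref{lem:local} and the concentration inequality \eqref{eq:conc} now give
\begin{equation}\label{eq:term}
\E\prod_iX^\pm(z_i,\delta_i)^{\pm1}\le C^Ne^{\xi^2v/2}\prod_i\lambda(\delta_i)^{\pm1},\qquad v:=\sup_{w_i\in S_i}\Var\sum_i\Psi_i(w_i).
\end{equation}

\medskip
\textbf{Step 2.} The variance. Fix $w_i\in S_i$, with first coordinate $x_i'$. For $i\ne j$, put
$$
b_{ij}:=K(x_i'-x_j')-\Cov(\Psi_i(w_i),\Psi_j(w_j)).
$$
The covariance is at most $K(w_i-w_j)$, and $K$ is radially nonincreasing. Hence $b_{ij}\ge0$. As $\Var\Psi_i(w_i)\le\log(1/\delta_i)$, \eqref{eq:radii} and \eqref{eq:energy} yield
\begin{equation}\label{eq:var}
\Var\sum_i\Psi_i(w_i)\le\sigma_d^2N^2+CN-\sum_{i\ne j}b_{ij}.
\end{equation}
We bound the last sum from below in two ways.

First, the covariance is also at most $\log(1/\eps)$. So $b_{ij}\ge1$ when $|x_i'-x_j'|\le c\eps$, and \eqref{eq:pairs} gives
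\begin{equation}\label{eq:b1}
\sum_{i\ne j}b_{ij}\ge c\heps N^2-CN.
\end{equation}
This holds trivially if $\eps=0$.

Second, let $g_{ij}:=|x_i-x_j|$ and $D_{ij}:=\log(1+N|y_i-y_j|)$. The separation of the $x_i$ implies $|x_i'-x_j'|\le2g_{ij}$ and $|w_i-w_j|\ge c(g_{ij}+|y_i-y_j|)$. By \eqref{eq:K},
$$
b_{ij}\ge\log\Big(1+\frac{|y_i-y_j|}{g_{ij}}\Big)-C\ge D_{ij}-Ng_{ij}-C.
$$
Fix an integer $m\ge8/\xi^2$ and keep only the pairs with $|i-j|\le m$. Over these pairs, $\sum g_{ij}\le2m^2d$. The $D_{ij}$ satisfy the triangle inequality, so for $i\le N-m$,
$$
mD_{i,i+1}\le\sum_{j=i+1}^{i+m}(D_{ij}+D_{i+1,j}).
$$
When we sum over $i$, each unordered pair appears at most twice. For the remaining $i$ we use $D_{i,i+1}\le CN$. Therefore
\begin{equation}\label{eq:b2}
\sum_{i\ne j}b_{ij}\ge m\sum_{i<N}D_{i,i+1}-CN.
\end{equation}
Inserting the average of \eqref{eq:b1} and \eqref{eq:b2} in \eqref{eq:var}, we obtain
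$$
e^{\xi^2v/2}\le\exp\Big(\frac{\xi^2\sigma_d^2}{2}N^2+CN-c\heps N^2\Big)\prod_{i<N}(1+N|y_{i+1}-y_i|)^{-2}.
$$

\medskip
\textbf{Step 3.} Summation. Sum the last product over $y_N$, then over $y_{N-1}$, and so on. The sum over $y_i$ gives a factor at most $C/(N\delta_i)$ for $i\ge2$, and $|\Lambda_1|\le C/\delta_1$. By \eqref{eq:radii} the total is at most $C^N$. Finally, \eqref{eq:lambda} and \eqref{eq:radii} give
$$
\Big|\sum_i\log\lambda(\delta_i)+\chi N\log N\Big|\le CN+CN\log(1+N\eps).
$$
For any $c'>0$, the right-hand side is at most $C'N+c'\heps N^2$. Together with \eqref{eq:term}, this completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds on the probabilities in Theorem \ref{th:main}]
Write $\LL:=\LL^{(n)}_{a,b}$.

For the right tail, take $d=b$. For each $i$, frames at $((y,x_i),\delta_i)$, $y\in\Lambda_i$, have a connected union. It lies in $\R\times(0,b)$ and extends beyond both vertical sides of the rectangle, so it contains a crossing. Thus $\LL\le\sum_yX^+((y,x_i),\delta_i)$ for every $i$. Multiplying these $N$ inequalities, we get
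\begin{equation}\label{eq:mom+}
\log\E\,\LL^N\le\frac{\xi^2\sigma_b^2}{2}N^2-\chi N\log N+CN-c\heps N^2.
\end{equation}

For the left tail, take $d=a$. A crossing meets each vertical line $\{x_i\}\times\R$, so it crosses the annulus at $((x_i,y),\delta_i)$ for some $y\in\Lambda_i$. These annuli lie in disjoint columns. By the inequality of arithmetic and geometric means,
$$
\LL\ge\sum_i\min_yX^-((x_i,y),\delta_i)\ge N\prod_i\Big(\sum_yX^-((x_i,y),\delta_i)^{-1}\Big)^{-1/N}.
$$
Hence
\begin{equation}\label{eq:mom-}
\log\E\,\LL^{-N}\le\frac{\xi^2\sigma_a^2}{2}N^2-(1-\chi)N\log N+CN-c\heps N^2.
\end{equation}
In both cases, Markov's inequality with $N=\lceil s/(\xi^2\sigma_d^2)\rceil+1$ gives $R^\pm\ge c\heps s^2-Cs$.
\end{proof}

\section{Walls and corridors: proof of the lower bounds in Theorem \ref{th:main}}

Let $I:=[0,d]\times\{0\}$, and let $q(z)$ be the Euclidean distance from $z$ to the nearest endpoint of $I$. Let $N\ge N_0$ be a real number, where $N_0$ is a large constant. We work at the local scale
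$$
\delta(z):=\frac{\sqrt{q(z)+N^{-2}}}{100N},
$$
which is a $\frac1{200}$-Lipschitz function of $z$.

Set $z_0:=0$ and $z_{i+1}:=z_i+(\delta(z_i),0)$, and stop at the first point $z_M$ beyond $I$. Since $\int_0^{d+1}dx/\delta(x,0)\le CN$, we have $M\le CN$. In this section, $\delta_i:=\delta(z_i)$ and $S_i:=S(z_i,7\delta_i)$. Frames at $(z_i,\delta_i)$ and $(z_{i+1},\delta_{i+1})$ intersect.

\subsection{Flattening the field}

An event is \emph{symmetric} if it is invariant under $W\mapsto-W$.

\begin{Lemma}\label{lem:flat}
There is a symmetric event $E$, with $\Pro(E)\ge e^{-CN}$, on which
$$
X^+(z_i,\delta_i)\le C\lambda(\delta_i)\quad\text{and}\quad X^-(z_i,\delta_i)\ge c\lambda(\delta_i)\qquad\text{for all }0\le i\le M.
$$
\end{Lemma}

\begin{proof}
Let $\psi:=\Phi_\Omega$, where $\Omega:=\{(y,t):\delta(y)\vee\eps<t<1\}$. Because $\delta$ is $\frac1{200}$-Lipschitz, the restriction of $\Phi_{\delta_i\vee\eps,1}-\psi$ to $S_i$ involves only scales $t\in[\delta_i/2,2\delta_i]$. By Lemma \ref{lem:gauss}, its supremum norm has uniform Gaussian tails. So does the oscillation of $\psi$ on $S_i$. We treat the independent fields $\Phi_{\eps,1}-\psi$ and $\psi$ in turn.

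\medskip
\textbf{Step 1.} Fine scales. Let $E_i$ be the event that the two inequalities of index $i$ hold for the field $\Phi_{\eps,1}-\psi$ and for its opposite. By Lemma \ref{lem:local} and the remark above, we can choose $c,C$ so that $\Pro(E_i^c)\le2^{-81}$.

The event $E_i$ depends only on the noise in $(S(z_i,8\delta_i)\times(0,1))\setminus\Omega$. It is therefore independent of the family $(E_j)_{|j-i|>40}$. The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, with all weights equal to $1/2$, gives $\Pro(\bigcap_iE_i)\ge2^{-M-1}$.

\medskip
\textbf{Step 2.} Coarse scales. We use the classical chaining argument for small balls, see \cite{Le}. Put $g_i:=\psi(z_i)$. Since $z_{i+1}\in S_i$, we have $\|g_i-g_j\|_{L^2}\le C|i-j|$. Also $\Var g_0\le C\log N$. For $i\ge1$, let $2^{m(i)}$ be the largest power of two dividing $i$. Consider the events
$$
\{|g_0|\le1\},\qquad\{|g_i-g_{i-2^{m(i)}}|\le2^{-m(i)}\},\qquad\Big\{\sup_{S_i}|\psi-g_i|\le C\Big\}.
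$$
Their probabilities are at least $c/N$, $c4^{-m(i)}$ and $1/2$, respectively.

These events are symmetric and convex. By the Gaussian correlation inequality \cite{Ro}, the probability of their intersection is at least the product of their probabilities. As $\sum_im(i)\le M$, this product is at least $e^{-CN}$. On the intersection, $|g_i|\le3$ for all $i$, so $|\psi|\le C$ on $\bigcup_iS_i$. We intersect with the event of Step 1 and apply Weyl scaling.
\end{proof}

\subsection{The shift}

For $w\in L^2(\R^2\times(0,\infty))$, replacing $W$ by $W+w$ adds to $\Phi_{\eps,1}$ the function
$$
f(z)=\int_{\R^2}\int_\eps^1k\Big(\frac{z-y}{t}\Big)t^{-3/2}w(y,t)\,dt\,dy.
$$
If $E$ is symmetric, the Cameron--Martin formula and the inequality $\cosh\ge1$ give
\begin{equation}\label{eq:CM}
\Pro(W\pm w\in E)\ge e^{-\|w\|^2/2}\,\Pro(E).
\end{equation}

\begin{Lemma}\label{lem:shift}
There is $w$ with $\|w\|^2\le\xi^2\sigma_d^2N^2+CN+C\heps N^2$ such that $f$ is continuous and, on each $S_i$,
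$$
\xi f\ge\xi^2\sigma_d^2N+|\log(N^\chi\lambda(\delta_i))|-C(1+N\eps).
$$
\end{Lemma}

\begin{proof}
We use the equilibrium potential, with a correction at the endpoints. View $\nu$ as a measure on $I$, and $U=K*\nu$ as a function on the plane. By Lemma \ref{lem:eq}, the density of $\nu$ is at most $Cq^{-1/2}$. Hence $U$ is continuous and
\begin{equation}\label{eq:mass}
\nu(B(z,t))\le\frac{Ct}{\sqrt{q(z)+t}}\qquad(z\in\R^2,\ t>0).
\end{equation}

\medskip
\textbf{Step 1.} We show that $U\ge\sigma_d^2-C/N$ on $\bigcup_iS_i$. Take $z$ in this set. Let $z^*$ be the nearest point of $I$, and $h:=|z-z^*|$. Then $h\le\min(q(z),C\delta(z))$. For $x\in I$, \eqref{eq:K} gives
$$
K(z^*-x)-K(z-x)\le\log\frac{|z-x|}{|z^*-x|}.
$$
If $z^*$ is not an endpoint, then $|z-x|^2=|z^*-x|^2+h^2$. By \eqref{eq:mass},
$$
U(z^*)-U(z)\le\int_0^\infty\frac{h^2\,\nu(B(z^*,u))}{u(u^2+h^2)}\,du\le\frac{Ch}{\sqrt{q(z^*)+h}}\le\frac{Ch}{\sqrt{q(z)}}.
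$$
If $z^*$ is an endpoint, then $h=q(z)$, and the bound $|z-x|\le|z^*-x|+h$ gives in the same way $U(z^*)-U(z)\le C\sqrt h$. In both cases the difference is at most $C/N$: use $h\le C\delta(z)$ if $q(z)\ge N^{-2}$, and $h\le q(z)$ otherwise. Finally, $U(z^*)\ge\sigma_d^2$.

\medskip
\textbf{Step 2.} The main term. Let $w_0(y,t):=1_{\eps<t<1}\,t^{-3/2}\int k((x-y)/t)\,\nu(dx)$. Then $\|w_0\|^2\le\sigma_d^2$. By Step 1 and \eqref{eq:mass}, the corresponding function satisfies, on $\bigcup_iS_i$,
\begin{equation}\label{eq:f0}
f_0(z)=U(z)-\int_0^\eps\!\!\int\kappa\Big(\frac{z-x}{t}\Big)\nu(dx)\frac{dt}{t}\ge\sigma_d^2-\frac CN-\frac{C\eps}{\sqrt{q(z)+\eps}}.
\end{equation}
The last term is absent if $\eps=0$.

\medskip
\textbf{Step 3.} The correction. Set $\eta:=\eps\vee N^{-2}$ and $\beta(t):=1+N\eps/\sqrt t$. Let
$$
w_1(y,t):=1_{\eta<t<1}\,\beta(t)t^{-3/2}\sum_pk\Big(\frac{p-y}{t}\Big),\qquad\text{so that}\qquad f_1(z)=\sum_p\int_\eta^1\beta(t)\kappa\Big(\frac{z-p}{t}\Big)\frac{dt}{t},
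$$
where $p$ runs over the two endpoints of $I$. Using \eqref{eq:mass} for the second estimate, we have
$$
\|w_1\|^2\le4\int_\eta^1\beta(t)^2\frac{dt}{t}\le C(\log N+N^2\eps),\qquad
\langle w_0,w_1\rangle=\int f_1d\nu\le C\int_\eta^1\frac{\beta(t)}{\sqrt t}dt\le C(1+N\heps).
$$
Since $\kappa\ge1/2$ near the origin, integrating over $t\ge C(q+\eta)$ shows that, on $\bigcup_iS_i$,
\begin{equation}\label{eq:f1}
f_1\ge cH-C(1+N\eps),\qquad H:=\log\frac1{q+\eta}+\frac{N\eps}{\sqrt{q+\eta}}.
\end{equation}

On the same set,
\begin{equation}\label{eq:H}
\frac{N\eps}{\sqrt{q+\eps}}+\log\frac1{q+N^{-2}}\le CH+C.
\end{equation}
Indeed, if $\eps\le N^{-2}$, the first term is at most $1$ and $\eta=N^{-2}$. If $\eps>N^{-2}$, then $\eta=\eps$, and it remains to bound $\log\frac{q+\eps}{q+N^{-2}}$. This is at most $\log2$ when $q\ge\eps$. When $q<\eps$, it is at most $\log(2N^2\eps)\le CN\eps/\sqrt{q+\eps}$.

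By \eqref{eq:lambda} and \eqref{eq:H}, $|\log(N^\chi\lambda(\delta_i))|\le CH+C(1+N\eps)$ on $S_i$. In view of \eqref{eq:f0}, \eqref{eq:f1} and \eqref{eq:H}, the function $w:=\xi Nw_0+C'w_1$ has the required properties for a large constant $C'$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of the lower bounds on the probabilities in Theorem \ref{th:main}]
Take $E$ and $w$ from Lemmas \ref{lem:flat} and \ref{lem:shift}. By \eqref{eq:CM}, each of the events $\{W-w\in E\}$ and $\{W+w\in E\}$ has probability at least
\begin{equation}\label{eq:cost}
\exp\Big(-\frac{\xi^2\sigma_d^2}{2}N^2-CN-C\heps N^2\Big).
\end{equation}
Put $T:=\xi^2\sigma_d^2N-C(1+N\eps)$, with $C$ large. By Weyl scaling, $X^-(z_i,\delta_i)\ge N^{-\chi}e^T$ for all $i$ on the first event. On the second event, $X^+(z_i,\delta_i)\le N^{-\chi}e^{-T}$ for all $i$.

For the right tail, take $d=b$ and place $I$ on the vertical midline of the rectangle. Every crossing meets some $S(z_i,\delta_i)$ and, as $N_0$ is large, leaves $S_i$. So $\LL^{(n)}_{a,b}\ge N^{-\chi}e^T$ on the first event.

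For the left tail, take $d=a$ and place $I$ on the horizontal midline. A union of frames at the $(z_i,\delta_i)$ contains a crossing. So $\LL^{(n)}_{a,b}\le CN^{1-\chi}e^{-T}$ on the second event.

Let $\alpha:=\chi$ for the right tail and $\alpha:=1-\chi$ for the left tail. Choose
$$
N:=\frac{s+\alpha\log s+C'(1+s\eps)}{\xi^2\sigma_d^2}.
$$
Fix first a large $C'$. Then fix $s_0$ and $\eps_0$ so that $N\ge N_0$ and $\xi^2\sigma_d^2N\in[s/2,2s]$ whenever $s\ge s_0$ and $\eps\le\eps_0$. In this range, the two events imply $\LL^{(n)}_{a,b}\ge e^s$ and $\LL^{(n)}_{a,b}\le e^{-s}$, respectively. Then \eqref{eq:cost} gives $R^\pm\le Cs+C\heps s^2$.

If $s<s_0$ or $\eps>\eps_0$, it suffices to bound both probabilities from below by $e^{-Cs^2}$. As in \cite[Section 5.4]{DF}, we shift the coarsest scale. By \eqref{eq:mom+} and \eqref{eq:mom-} with $N=2$, the event that $|\log\LL^{(n)}_{a,b}|\le C$ for both $W$ and $-W$ has probability at least $1/2$. Apply \eqref{eq:CM} to this event, with $w=C's\,1_{[-1,B+1]^2\times(1/2,1)}$ and $C'$ large. The corresponding $f$ is at least $cC's$ on the rectangle, which concludes the proof.
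\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quant}]
For the right tail, take $s_\pm:=\xi\sigma_bt-\chi\log t\pm C'$. Suppose $t$ is large in terms of $C'$. Since $\heps t\le1$, Theorem \ref{th:main} gives
$$
\log\Pro\big(L^{(n)}_{a,b}\ge\mu_ne^{s_\pm}\big)=-\frac{t^2}{2}\mp\frac{C't}{\xi\sigma_b}+O(t),
$$
with an implicit constant that does not depend on $C'$. For large $C'$, the quantile thus lies between $\mu_ne^{s_-}$ and $\mu_ne^{s_+}$. The left tail is treated in the same way. For bounded $t$, the claim follows from the tightness of $\log(L^{(n)}_{a,b}/\mu_n)$.
\end{proof}

\section{Appendix}

Let $(Z_x)$ be a continuous centered Gaussian process on a compact set, with variances at most $v$. The Gaussian concentration inequality (see \cite{Le}) states that, for $\theta>0$,
\begin{equation}\label{eq:conc}
\E\,e^{\theta\sup Z}\le\exp\big(\theta\,\E\sup Z+\theta^2v/2\big).
\end{equation}

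\begin{Lemma}\label{lem:gauss}
Let $z\in\R^2$, let $0<r\le u\le v$, and let $\Omega\subset\R^2\times[r/2,2r]$ be a Borel set. For $x>0$, each of the variables
$$
r\sup_{S(z,10r)}|\nabla\Phi_{u,v}|,\qquad\sup_{S(z,10r)}|\Phi_\Omega|
$$
exceeds $x$ with probability at most $Ce^{-cx^2}$, where $c,C$ depend only on $k$.
\end{Lemma}

\begin{proof}
By scaling we may take $r=1$. A derivative of order $m\ge1$ of $\Phi_{u,v}$ has variance at most $C_m\int_1^\infty t^{-2m-1}dt$. A derivative of order $m\ge0$ of $\Phi_\Omega$ has variance at most $C_m\int_{1/2}^2t^{-2m-1}dt$. The Sobolev embedding of $H^2$ in $L^\infty$ on $S(z,10)$ then bounds the expectations of the two suprema. We conclude by \eqref{eq:conc}.
\end{proof}

\end{document}
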